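\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\B{{\mathcal B}}
\newcommand\Co{{\mathcal C}}
\newcommand\E{{\mathcal E}}
\newcommand\Lp{{\mathcal L}}
\newcommand\Pl{{\mathcal P}}
\newcommand\R{{\mathbb R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ovB}{\overline{B}}
\newcommand{\tW}{\widetilde W}
\newcommand{\ress}{r_{\rm ess}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the Gou\"ezel--Liverani theorem]
{A short proof of the Gou\"ezel--Liverani theorem for Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gou\"ezel and Liverani on the
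spectrum of the transfer operator of an Anosov diffeomorphism. The Banach
spaces, the smoothness assumptions and the bound on the essential spectrum
are the original ones. The Lasota--Yorke inequality is obtained by
differentiating one change of variables with respect to a parameter.
Conservation of mass replaces the a priori bound on sums of Jacobians, and
the peripheral spectrum is determined by positivity.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Blank, Keller and Liverani \cite{BKL}, the statistical
properties of an Anosov map can be read from the spectrum of its transfer
operator on a space of distributions. Gou\"ezel and Liverani \cite{GL1}
constructed a scale $\B^{p,q}$ of such spaces, by integrating $p$
derivatives of a function on leaves close to the stable direction. They
proved that the essential spectral radius on $\B^{p,q}$ is at most
$\max(\lambda^{-p},\nu^q)$, where $\lambda$ and $\nu$ are the rates of
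expansion and contraction, and that transitive maps have a spectral gap.
Our purpose is to prove this theorem more simply.

The proof in \cite{GL1} has three substantial ingredients. First, each
vector field in the norm is split into a part tangent to the leaf and a
part contracted by $DT^{-n}$. These parts must be constructed, extended off
the leaf, regularized and commuted. Second, a sum of Jacobians is bounded
by thickening the leaf along unstable manifolds. Third, the peripheral
spectrum is obtained from the ergodic decomposition, by reference to
\cite{BKL}. The later treatment \cite{GL2}, which is the closest to ours,
dispenses with the regularization and with absolute continuity, but it
still rests on the splitting of \cite[Appendix A]{GL1}. The Fourier methods
of \cite{BT,FRS} give bounds of the same type on different spaces; see
\cite{Ba} for a comparison.

We need none of the three ingredients. The norm is equivalent to one that
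only involves the derivatives at $t=0$ of the integral over a leaf
translated by $t$. We therefore pull back the whole family of translates,
and differentiate afterwards. A single matrix $M$, the action of $DT^{-n}$
on the normal bundle of the leaf, then supplies both the contraction and
the Jacobian, and no vector field has to be split. The sum of Jacobians is
bounded by the norm of an iterate of the operator itself. This shows that
the essential spectral radius is smaller than the spectral radius, whatever
the latter may be, and conservation of mass then forces the spectral radius
to be one. Finally, the same change of variables shows that each positive
measure in the peripheral space dominates the projection of a bump
function. Mixing leaves room for only one such measure.

Several of our tools are borrowed. The coordinates of Section \ref{sec:LY}
are the cross coordinates of Shilnikov \cite{Sh}, applied to transfer
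operators of analytic maps by Rugh \cite{Ru}. Measuring transverse
regularity by comparing nearby leaves goes back to \cite{Li,DL}, and our
subtraction of a Taylor polynomial from the test function extends the
subtraction of an average in \cite{DL}. Integration by parts along leaves
and the compactness argument come from \cite{GL1}. From \cite{GL2} we take
the triangular form of the Lasota--Yorke inequality, with a growth rate to
be identified later, and the use of positivity on leaves. Lemma
\ref{lem:lattice} is a standard argument for positive operators; compare
\cite{Sc,BKL}. Besides basic Fredholm theory, we quote two textbook facts,
both in the transitive case only: the local stable manifold theorem, and
the topological mixing of transitive Anosov maps.

Section \ref{sec:result} states three lemmas and deduces the theorem from
them, except for its last assertion. Section \ref{sec:leaves} describes the
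leaves. The three lemmas are proved in Sections \ref{sec:desc},
\ref{sec:comp} and \ref{sec:LY}, and the transitive case is treated in
Section \ref{sec:trans}. An appendix checks that the parameters in the
definition of the leaves can be chosen as required.

\section{The spaces and the theorem}\label{sec:result}

Let $X$ be a smooth compact connected Riemannian manifold of dimension
$d$, and $T$ an Anosov diffeomorphism of $X$ of class $\Co^{r+1}$, with
$r>1$ real.\footnote{For noninteger $s$, the space $\Co^s$ of \cite{GL1} is
the closure of $\Co^\infty$ in the H\"older norm. Either this convention or
the usual one may be used for $T$ and the leaves. For $h$ and the test
functions the choice does not matter, by mollification.} The stable and
unstable bundles $E^s$ and $E^u$ have dimensions $d_s$ and $d_u$. We fix
$\nu<1<\lambda$ and an adapted metric, so that $\|DT|_{E^s}\|<\nu$ and
$\|DT^{-1}|_{E^u}\|<\lambda^{-1}$. The transfer operator acts on complex
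valued functions by
\[
\Lp h=(h\,|\det DT|^{-1})\circ T^{-1},
\qquad\text{so that}\qquad \int \Lp h\cdot f=\int h\cdot f\circ T .
\]
Throughout, $p\geq1$ is an integer and $q>0$ is real, with $p+q<r$.

The norm depends on finitely many charts $\psi_i$, with coordinates
$(x,y)\in\R^{d_s}\times\R^{d_u}$, and on a class of \emph{admissible
graphs} $\chi:\ovB(\xi,A\delta)\to\R^{d_u}$ in each chart. These are
recalled in Section \ref{sec:leaves}. We write $\tW_\chi$ for the image
under $\psi_i$ of the graph of $\chi$, and $W_\chi$ for its part over
$\ovB(\xi,\delta)$. The space $\B=\B^{p,q}$ of \cite{GL1} is the completion
of $\Co^r(X)$ for the norm
\begin{equation}\label{eq:norm}
\|h\|=\max_{0\leq k\leq p}\ \sup_{\chi}\ \sup_{|v_l|_{\Co^r}\leq1}\
\sup_{|\vf|_{\Co^{q+k}}\leq1}
\Bigl|\int_{W_\chi}v_1\cdots v_kh\cdot\vf\Bigr| .
\end{equation}
Here the $v_l$ are vector fields near $W_\chi$, and $\vf$ is a function on
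$W_\chi$ vanishing near the boundary. Since $\|h\|\leq C|h|_{\Co^p}$,
smooth functions are dense in $\B$.

We shall work with simpler quantities. Let $h_i$ be the density of the
measure $h\dd\mathrm{Vol}$ in the chart $\psi_i$. For a graph $\chi$ in
this chart, set
\[
\ell_{\chi,\vf}(h)=\int h_i(x,\chi(x))\,\vf(x)\dd x,
\qquad
\ell^\alpha_{\chi,\vf}(h)=\partial_t^\alpha\,\ell_{\chi+t,\vf}(h)\big|_{t=0},
\]
where $t\in\R^{d_u}$. With the subscript $0$ denoting compact support,
define for $k\leq p$
\[
|h|_k=\sup\bigl\{|\ell^\alpha_{\chi,\vf}(h)|\ :\ |\alpha|=k,\
\chi\text{ admissible},\ \vf\in\Co_0^{q+k}(B(\xi,\delta)),\
|\vf|_{\Co^{q+k}}\leq1\bigr\}.
\]
By mollification, smooth $\vf$ suffice here. In Section \ref{sec:leaves} we
fix finitely many centers $\xi_m$, and call \emph{plaques} the admissible
graphs with these centers. Let $[h]_k$ be the analogous supremum over
plaques and over test functions with $|\vf|_{\Co^r}\leq1$. Thus
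$[h]_k\leq C|h|_k$.

\begin{lem}\label{lem:desc}
\begin{enumerate}[(a)]
\item The norm $\|h\|$ is equivalent to $\sum_{k=0}^p|h|_k$. Hence the
above functionals and seminorms extend continuously to $\B$. Multiplication
by a smooth function is bounded on $\B$.
\item The pairing $\langle h,f\rangle=\int hf$ extends to $h\in\B$ and
$f\in\Co^r(X)$. It defines a continuous injection of $\B$ into the
distributions.
\item An element $h\in\B$ is a nonnegative measure if and only if
$\ell_{\chi,\vf}(h)\geq0$ for all admissible $\chi$ and all nonnegative
$\vf\in\Co_0^r(B(\xi,\delta))$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:comp}
For each $\ve>0$ there is a closed subspace of finite codimension in $\B$
on which $[h]_k\leq\ve\|h\|$ for all $k<p$.
\end{lem}

\begin{lem}\label{lem:LY}
There are numbers $Z_n\leq C|\Lp^{n-1}1|_0$ such that, for $n\geq1$,
$0\leq k\leq p$ and $h\in\Co^r(X)$,
\begin{equation}\label{eq:LY}
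|\Lp^nh|_k\leq CZ_n\lambda^{-kn}\bigl(\nu^{qn}|h|_k+[h]_k\bigr)
+C_n\sum_{l<k}|h|_l .
\end{equation}
\end{lem}

In particular $\Lp$ extends to a bounded operator on $\B$. The extension
satisfies \eqref{eq:LY} and
$\langle\Lp h,f\rangle=\langle h,f\circ T\rangle$. The next statement is
\cite[Theorem 2.3]{GL1}.

\begin{thm}\label{thm:main}
On $\B^{p,q}$, the operator $\Lp$ has spectral radius one and is
quasicompact, with essential spectral radius at most
$\sigma=\max(\lambda^{-p},\nu^q)$. Every eigenvector whose eigenvalue has
modulus one is a measure. If $T$ is topologically transitive, then $1$ is
the only eigenvalue of modulus one, and it is simple.
\end{thm}

\begin{proof}
Let $R$ be the spectral radius of $\Lp$. The nonzero functional
$\langle\cdot,1\rangle$ is invariant, so $1$ is in the spectrum and
$R\geq1$.

Fix $n$ and $\ve\in(0,1)$, and use the equivalent norm
$\|h\|_\ve=\sum_k\ve^k|h|_k$. From \eqref{eq:LY} and $[h]_p\leq C|h|_p$ we
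get
\[
\|\Lp^nh\|_\ve\leq(CZ_n\sigma^n+C_n\ve)\|h\|_\ve+C_n\sum_{k<p}[h]_k .
\]
By Lemma \ref{lem:comp}, the last term is at most $\ve\|h\|_\ve$ on a
closed subspace of finite codimension. The essential spectral radius
$\ress$ of an operator is at most the norm of its restriction to such a
subspace.\footnote{If $|z|$ exceeds the norm of the restriction of an
operator $Q$, then $z-Q$ is bounded below on the subspace, hence
semi-Fredholm. Its index is locally constant \cite[Theorem IV.5.17]{Ka} and
vanishes for large $z$. So $z-Q$ is Fredholm of index zero. This remark
takes the place of Hennion's argument \cite{He}.} Letting $\ve\to0$ gives
\[
\ress(\Lp)^n=\ress(\Lp^n)\leq CZ_n\sigma^n\leq C\|\Lp^{n-1}\|\sigma^n,
\qquad\text{whence}\qquad \ress(\Lp)\leq\sigma R<R .
\]

The spectrum on the circle $|z|=R$ therefore consists of finitely many
isolated eigenvalues of finite multiplicity. Let $\Pi$ be the sum of their
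spectral projectors and $\E$ its range. For smooth $h$ and $f$,
\begin{equation}\label{eq:mass}
|\langle\Lp^n\Pi h,f\rangle|\leq\Bigl|\int h\cdot f\circ T^n\Bigr|+o(R^n)
\leq|h|_{L^1}|f|_{\Co^0}+o(R^n).
\end{equation}
The space $\E$ is finite dimensional, so $\E=\Pi(\Co^\infty)$ by density.
Smooth functions $f$ separate its points, by Lemma \ref{lem:desc}(b). Hence
\[
R^n\leq\|\Lp^n|_\E\|\leq C+o(R^n).
\]
It follows that $R=1$, that $\ress(\Lp)\leq\sigma$, and that $\Lp|_\E$ is
diagonalizable. Choose $n_k\to\infty$ such that $z^{n_k}\to1$ for every
eigenvalue $z$ of modulus one. Then
\begin{equation}\label{eq:Pi}
\|\Lp^{n_k}-\Pi\|\to0,\qquad
\sup_nZ_n\leq C\sup_n\|\Lp^n\|<\infty .
\end{equation}
Along this sequence \eqref{eq:mass} yields
$|\langle\Pi h,f\rangle|\leq|h|_{L^1}|f|_{\Co^0}$, so $\E$ consists of
measures. The last assertion amounts to $\dim\E=1$, which is proved in
Section \ref{sec:trans}.
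\end{proof}

\begin{rem}
The letter $C$ stands for constants that depend only on $T$ and on the data
defining $\B$. Any further dependence is shown by a subscript.
\end{rem}

\section{The admissible leaves and their preimages}\label{sec:leaves}

We recall the definition in \cite[Section 3]{GL1}, keeping only the
features that we use. For a small $\kappa\in(0,1/2)$, the charts
$\psi_i:(-r_i,r_i)^d\to X$ are smooth, with
$\|(D\psi_i)^{\pm1}\|\leq1+\kappa$, and the images of the cubes
$(-r_i/2,r_i/2)^d$ cover $X$. Each chart carries the cone field
$D\psi_i\{(u,v):|v|\leq c_i|u|\}$, where $\kappa<c_i<2\kappa$. Given
positive constants $A$, $\delta$ and $K$, an admissible graph in the chart
$\psi_i$ is a map $\chi:\ovB(\xi,A\delta)\to\R^{d_u}$ whose graph lies in
$(-2r_i/3,2r_i/3)^d$ and which satisfies\footnote{In \cite{GL1} the last
inequality is not strict. Replacing $\chi$ by $s\chi$ with $s\uparrow1$
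shows that the seminorms $|h|_k$ are the same for both definitions. So is
the space $\B$, since the proof of Lemma \ref{lem:desc}(a) applies to
both.}
\[
|D\chi|\leq c_i,\qquad |\chi|_{\Co^{r+1}}<K .
\]
The parameters are chosen subject to three requirements.
\begin{enumerate}[(H1)]
\item The map $DT^{-1}$ sends the cone of any chart into the cone of any
chart containing the image point, and expands its vectors by at least
$\nu^{-1}$.
\item With $\nu_1=\nu(1+\kappa)^2\sqrt{1+4\kappa^2}$, one has
$\nu_1A<A-1$ and $A\delta<\min_ir_i/6$.
\item Constant graphs obey the bound $|\cdot|_{\Co^{r+1}}<K$. So does any
graph $\gamma$ that meets the other conditions of admissibility and
satisfies $T\tW_\gamma\subset\tW_\chi$ for some admissible $\chi$.
\end{enumerate}
Our proof applies to every such choice. Appendix \ref{app:K} shows how to
make one.

Fix $\eta\in(0,\delta)$ so small that
\begin{equation}\label{eq:eta}
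A\delta+\eta<\min_ir_i/6,\qquad \nu_1(A\delta+\eta)<(A-1)\delta-3\eta .
\end{equation}
Cover $X$ by finitely many boxes
$\psi_j(B_m\times(-r_j/2,r_j/2)^{d_u})$, where $j=j(m)$,
$B_m=B(\xi_m,\eta)$ and $\xi_m\in(-r_j/2,r_j/2)^{d_s}$. Let $(\theta_m)$ be
a smooth partition of unity, with $\theta_m\geq0$ compactly supported in
the $m$-th box. A \emph{plaque of type $m$} is an admissible graph $\gamma$
in the chart $\psi_{j(m)}$ with center $\xi_m$. For such a plaque we put
$\theta_\gamma(x)=\theta_m\circ\psi_j(x,\gamma(x))$.

We say that $\gamma$ is a \emph{descendant of $\chi$ of generation $n$} if
there is a chain of admissible graphs
$\gamma=\gamma_0,\gamma_1,\dots,\gamma_n=\chi$ such that $T$ maps each
$\tW_{\gamma_l}$ into the interior of the disc $\tW_{\gamma_{l+1}}$.

\begin{lem}\label{lem:cover}
Let $\chi$ be admissible, $S$ a compact subset of $\tW_\chi$ lying over
$B(\xi,\delta+3\eta)$, and $n\geq1$. Through each point of
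$T^{-n}S\cap\supp\theta_m$ passes a plaque of type $m$ that is a descendant
of $\chi$ of generation $n$. For fixed $m$, these plaques are pairwise
disjoint and there are at most $C_n$ of them.
\end{lem}

\begin{proof}
Take first $n=1$, and let the point be $\psi_j(x_0,y_0)$. By (H1), the disc
$T^{-1}\tW_\chi$ is locally a graph of slope at most $c_j<1$ in the chart
$\psi_j$. Lift to this disc the segments joining $x_0$ to the points of
$\ovB(\xi_m,A\delta)$. They have length at most $A\delta+\eta$. By
\eqref{eq:eta}, a lift stays in $(-2r_j/3,2r_j/3)^d$. Its image under $T$
projects to a path of length at most $\nu_1(A\delta+\eta)$ in the domain of
$\chi$, so it stays away from $\partial\tW_\chi$. Hence the segments lift
entirely. The lifts form a graph, which is admissible by (H3). Since
$x_0\in B_m$, the construction can be iterated, and this gives the case of
general $n$.

Two of these plaques are graphs over the same ball, contained in the same
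embedded disc $T^{-n}\tW_\chi$. The set where they agree is thus open and
closed, and they are equal or disjoint. Each has volume at least $C^{-1}$,
while $T^{-n}\tW_\chi$ has volume at most $C_n$.
\end{proof}

When $S$ is the part of $\tW_\chi$ over the support of a function $\vf$, we
denote this family of plaques by $\Pl_n^m=\Pl^m_n(\chi,\vf)$.

\section{Description of the norm}\label{sec:desc}

Here we prove Lemma \ref{lem:desc}. The dynamics plays no role.

\subsection{Proof of (a)}
Call \emph{term of order $k$} an integral
$\int(\partial^\beta h_i)(x,\chi(x))\vf(x)\dd x$, where $\partial^\beta$ is
a derivative of order $k$ in $(x,y)$, and
$\vf\in\Co_0^{q+k}(B(\xi,\delta))$ has norm at most $C$. In a chart,
$v_1\cdots v_kh=\sum_{|\beta|\leq k}c_\beta\,\partial^\beta h_i$, with
$c_\beta$ bounded in $\Co^{r-k+|\beta|}\subset\Co^{q+|\beta|}$. The volume
element of $W_\chi$ and its inverse are bounded in $\Co^r$. So each
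integral in \eqref{eq:norm} is a sum of terms of order at most $p$.

To remove the derivatives in $x$, write
\[
(\partial_{x_l}g)(x,\chi(x))=\partial_{x_l}\bigl[g(x,\chi(x))\bigr]
-(\partial_yg)(x,\chi(x))\,\partial_{x_l}\chi(x)
\]
and integrate the first summand by parts. A term of order $k$ containing a
derivative in $x$ becomes a sum of terms of orders $k-1$ and $k$, each with
one derivative in $x$ fewer. Repeating this gives
$\|h\|\leq C\sum_k|h|_k$. The opposite inequality follows by taking
coordinate vector fields in \eqref{eq:norm}. The assertion on
multiplication is the Leibniz rule.

\subsection{Proof of (b) and (c)}
Slicing the boxes by the constant plaques $\gamma\equiv y$ gives
\begin{equation}\label{eq:fubini}
\langle h,f\rangle=\sum_m\int\ell_{y,\,(\theta_mf)\circ\psi_j(\cdot,y)}(h)\dd y .
\end{equation}
Hence $|\langle h,f\rangle|\leq C|h|_0|f|_{\Co^q}$, and both the pairing
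and \eqref{eq:fubini} extend to $h\in\B$. This proves the continuity in (b)
and the sufficiency in (c). Since $q<r$, mollification also shows that a
distribution $h\in\B$ that is zero, or nonnegative, remains so on $\Co^r$
test functions.

Let $\chi$ be admissible and $\vf\in\Co^r_0(B(\xi,\delta))$. The graph
$\chi+t$ is admissible for small $t$. For $h\in\B$, the function
$F(t)=\ell_{\chi+t,\vf}(h)$ is $\Co^p$ near $0$, with
$\partial^\alpha F(0)=\ell^\alpha_{\chi,\vf}(h)$. Moreover, for smooth
$\omega$ supported near $0$,
\[
\int F(t)\omega(t)\dd t=\langle h,f\rangle,\qquad\text{where}\quad
f\circ\psi_i(x,y)=\vf(x)\,\omega(y-\chi(x)).
\]
Indeed, these facts are clear for smooth $h$, and they pass to the limit by
(a). If $h$ vanishes as a distribution, then every such $F$ vanishes near
$0$. Thus $|h|_k=0$ for all $k$, and $h=0$. If $h\geq0$ and $\vf\geq0$, then
$F(0)\geq0$. \qed

\section{Compactness}\label{sec:comp}

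We now prove Lemma \ref{lem:comp}. Let $|\alpha|=k<p$, and let $\gamma$ and
$\gamma'$ be plaques of the same type. The conditions of admissibility are
convex, so $\gamma_s=\gamma+s(\gamma'-\gamma)$ is a plaque for
$0\leq s\leq1$. Differentiating in $s$, we find
\[
\ell^\alpha_{\gamma',\vf}(h)-\ell^\alpha_{\gamma,\vf}(h)
=\sum_{l=1}^{d_u}\int_0^1
\ell^{\alpha+e_l}_{\gamma_s,\,(\gamma'-\gamma)_l\vf}(h)\dd s .
\]
As $q+k+1\leq r$, it follows that, in the dual space $\B'$,
\begin{equation}\label{eq:lip}
\|\ell^\alpha_{\gamma',\vf'}-\ell^\alpha_{\gamma,\vf}\|_{\B'}
\leq C|\gamma'-\gamma|_{\Co^r}|\vf|_{\Co^r}+C|\vf'-\vf|_{\Co^{q+k}} .
\end{equation}
By the Arzel\`a--Ascoli theorem, the plaques of each type form a totally
bounded set in $\Co^r$, and the unit ball of $\Co^r$ is totally bounded in
$\Co^{q+k}$. So the functionals defining the seminorms $[h]_k$, $k<p$,
admit a finite $\ve$-net in $\B'$. The common kernel of the elements of
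this net is the required subspace. \qed

\section{The Lasota--Yorke inequality}\label{sec:LY}

\subsection{A change of variables}
Let $\gamma$, in the chart $\psi_j$, be a descendant of generation $n$ of
$\chi$, in the chart $\psi_i$. Near the graph of $\gamma$, put
\[
\tau=(\tau_1,\tau_2)=\psi_i^{-1}\circ T^n\circ\psi_j,\qquad
G=\tau_2-\chi\circ\tau_1 .
\]
The map $G$ is a submersion vanishing on this graph, so $\partial_yG$ is
invertible there. For small $t$, solve $G(x,y)=t$ for $y=b(x,t)$, and let
$a(x,t)=\tau_1(x,b(x,t))$. These $\Co^{r+1}$ functions satisfy
\begin{equation}\label{eq:cross}
\tau(x,b)=(a,\chi(a)+t),\qquad b(x,0)=\gamma(x).
\end{equation}
Taking Jacobians with respect to $(x,t)$ gives
$\det D\tau\cdot\det\partial_tb=\det\partial_xa$. Since
$(\Lp^nh)_i\circ\tau=h_j\,|\det D\tau|^{-1}$, this means that
\begin{equation}\label{eq:point}
(\Lp^nh)_i(a,\chi(a)+t)\,|\det\partial_xa|=h_j(x,b)\,|\det\partial_tb| .
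\end{equation}

\begin{lem}\label{lem:change}
Let $\chi$ be admissible, $\vf\in\Co^r_0(B(\xi,\delta+3\eta))$ and
$h\in\Co^r(X)$. For all sufficiently small $t$,
\begin{equation}\label{eq:change}
\ell_{\chi+t,\vf}\bigl(\Lp^n(\theta_mh)\bigr)
=\sum_{\gamma\in\Pl_n^m}\int_{B_m}h_j(x,b(x,t))\,w(x,t)\dd x,
\end{equation}
where $w=\theta_m\circ\psi_j(x,b)\cdot\vf(a)\cdot|\det\partial_tb|$, and
$a,b$ are the functions attached to $\gamma$.
\end{lem}

\begin{proof}
For small $t_0$, the maps $(x,t)\mapsto\psi_j(x,b(x,t))$ attached to the
various $\gamma$ send $B_m\times B(0,t_0)$ diffeomorphically onto disjoint
open sets. By Lemma \ref{lem:cover}, these sets cover
$T^{-n}S\cap\supp\theta_m$. By compactness, they still do so when $S$ is
translated by a small $(0,t)$ in its chart. The maps $a(\cdot,t)$ are then
injective on $B_m$, and their images are disjoint and cover the support of
the integrand on the left of \eqref{eq:change}. Change variables on each
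image, and use \eqref{eq:point}.
\end{proof}

\subsection{Distortion}
From now on, write $a(x)=a(x,0)$ and
\[
M(x)=\partial_tb(x,0)=\partial_yG(x,\gamma(x))^{-1}.
\]
Let $J_\gamma$ be the value of $|\det M|$ at the center of $\gamma$.

We use two consequences of Taylor's formula. Let $0<s\leq r$ and
$0<\ve\leq1$, and let $g$ be a map between balls of radius $A\delta$ with
$|Dg|_{\Co^{\max(s-1,0)}}\leq C\ve$. Let $f\in\Co^s$, and let $P$ be its
Taylor polynomial of degree $\lfloor s\rfloor$ at a point $g(x_0)$. Then
\begin{align}
|(f-P)\circ g|_{\Co^s}&\leq C\ve^s|f|_{\Co^s},\label{eq:taylor}\\
|f\circ g-f(g(x_0))|_{\Co^s}&\leq C\ve|f|_{\Co^s}
\qquad\text{if }s\geq1.\label{eq:freeze}
\end{align}
Both are immediate for the map $u\mapsto g(x_0)+\ve u$ on a bounded convex
set containing $0$. The general case follows by composing with
$\ve^{-1}(g-g(x_0))$, which is bounded in $\Co^{\max(s,1)}$.

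\begin{lem}\label{lem:dist}
For every descendant of generation $n$,
\[
|Da|_{\Co^r}\leq C\nu^n,\qquad |M|_{\Co^r}\leq C\lambda^{-n},\qquad
\bigl||\det M|^{\pm1}\bigr|_{\Co^r}\leq CJ_\gamma^{\pm1}.
\]
\end{lem}

\begin{proof}
We start with the $\Co^0$ norms. By (H1), $\|Da\|\leq C\nu^n$.
Differentiating \eqref{eq:cross} in $t$ shows that $D\tau(0,Mv)-(0,v)$ is
tangent to the graph of $\chi$. So $M$ represents the map induced by
$DT^{-n}$ on vectors modulo the tangent spaces of the leaves. The bundle
$E^u$ is uniformly transverse to the cones, because $DT^{-1}$ contracts the
former and expands the latter. Identifying the quotients with $E^u$ gives
$\|M\|\leq C\lambda^{-n}$.

Let $f_l$ and $M_l$ be the functions $a$ and $M$ for the single step from
$\gamma_l$ to $\gamma_{l+1}$ in the chain, and let
$a_l=f_{l-1}\circ\dots\circ f_0$. The matrices $Df_l$ and $M_l^{\pm1}$ are
uniformly bounded in $\Co^r$. Each of $Da$ and $M$ is an ordered product of
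factors $N_l\circ a_l$, $0\leq l<n$, with $N_l=Df_l$ or $N_l=M_l$. Put
$\rho=\nu$ in the first case and $\rho=\lambda^{-1}$ in the second.

Suppose that $|Da_l|_{\Co^{s-1}}\leq C\nu^l$ for all chains and all $l$,
for some $s\in[1,r]$. We know this for $s=1$. Use a submultiplicative norm
on $\Co^s$ that agrees with the matrix norm on constants, such as the norm
of the multiplication operator. By \eqref{eq:freeze},
$N_l\circ a_l=\bar N_l+e_l$, where $\bar N_l$ is the value at the center
and $|e_l|_{\Co^s}\leq C\nu^l$. By the $\Co^0$ bounds for subchains, a
block of $k$ consecutive $\bar N_l$ has norm at most $C\rho^k$. Expanding
the product, we bound its $\Co^s$ norm by
\[
\sum_{I\subset\{0,\dots,n-1\}}C^{|I|+1}\rho^{\,n-|I|}\prod_{l\in I}C\nu^l
\leq C\rho^n\prod_{l\geq0}(1+C\nu^l)\leq C\rho^n .
\]
Applied to $Da$, this gives our hypothesis with $\min(s+1,r)$ in place of
$s$. After finitely many steps we reach $s=r$, and the first two estimates
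follow. Finally, $|\det M|^{\pm1}$ is the product of the functions
$|\det M_l|^{\pm1}\circ a_l$. By \eqref{eq:freeze}, each has $\Co^r$ norm
at most $1+C\nu^l$ times its value at the center.
\end{proof}

\subsection{Proof of Lemma \ref{lem:LY}}
Define
\[
Z_n=\sup_{\chi,\vf}\ \sum_m\sum_{\gamma\in\Pl_n^m(\chi,\vf)}J_\gamma,
\]
where $\chi$ is admissible and $\vf$ is supported in $B(\xi,\delta)$. Take
such a pair, with $\vf$ smooth and $|\vf|_{\Co^{q+k}}\leq1$, and let
$|\alpha|=k$. Sum \eqref{eq:change} over $m$ and apply $\partial_t^\alpha$
at $t=0$. The left side becomes $\ell^\alpha_{\chi,\vf}(\Lp^nh)$. On the
right, each plaque contributes a bounded number of terms
$\ell^\beta_{\gamma,\Phi}(h)$ with $|\beta|=l\leq k$. Here $\Phi$ is the
product of $w$ and $l$ entries of $\partial_tb$, with $k-l$ further
derivatives in $t$ distributed among the factors.

Consider first $l<k$. Near $t=0$, the functions $a$ and $b$ are bounded in
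$\Co^{r+1}$ by $C_n$, because $\tau$ and $G$ are, and
$(\partial_yG)^{-1}$ is bounded. So $w$ and $\partial_tb$ are bounded in
$\Co^{q+k}$ by $C_n$, and $|\Phi|_{\Co^{q+l}}\leq C_n$. There are at most
$C_n$ plaques. These terms therefore add up to at most
$C_n\sum_{l<k}|h|_l$.

If $l=k$, then $\Phi=F\cdot\vf\circ a$, where $F$ is the product of
$\theta_\gamma|\det M|$ and $k$ entries of $M$. Let $P$ be the Taylor
polynomial of $\vf$ of degree $\lfloor q+k\rfloor$ at $a(\xi_m)$. By Lemma
\ref{lem:dist} and \eqref{eq:taylor},
\[
|F|_{\Co^r}\leq CJ_\gamma\lambda^{-kn},\qquad
|(\vf-P)\circ a|_{\Co^{q+k}}\leq C\nu^{qn},\qquad
|P\circ a|_{\Co^r}\leq C .
\]
Writing $\vf=(\vf-P)+P$, we obtain
\[
|\ell^\beta_{\gamma,\Phi}(h)|\leq
CJ_\gamma\lambda^{-kn}\bigl(\nu^{qn}|h|_k+[h]_k\bigr).
\]
Summing over the plaques proves \eqref{eq:LY}.

It remains to bound $Z_n$. Each map $a$ is a composition of
$\nu_1$-contractions. For fixed $m$, the sets $a(B_m)$ are disjoint and
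meet $\supp\vf$, so they lie in $B(\xi,\delta+2\eta)$. Let $\vf^+\geq0$ be
a translate of a fixed smooth bump function, equal to $1$ on this ball and
supported in $B(\xi,\delta+3\eta)$. Integrate \eqref{eq:point} over $B_m$,
with $h=1$ and $t=0$. Since $|\det M|\geq C^{-1}J_\gamma$, we get
\[
\sum_{\gamma\in\Pl_n^m}J_\gamma\leq C\,\ell_{\chi,\vf^+}(\Lp^n1)
\leq C|\Lp^{n-1}1|_0 .
\]
The last inequality comes from \eqref{eq:change} for a single iterate,
applied to $\vf^+$ and $h=\Lp^{n-1}1$. \qed

\section{The transitive case}\label{sec:trans}

We show that $\dim\E=1$ when $T$ is transitive. The two classical facts we
use are the following.
\begin{enumerate}[(F1)]
\item There is $\ve_0>0$ such that, for each $z\in X$, the points $z'$ with
$d(T^lz,T^lz')\leq\ve_0$ for all $l\geq0$ lie in an embedded $\Co^1$ disc
of dimension $d_s$ through $z$ \cite[\S6.4]{KH}.
\item A transitive Anosov diffeomorphism of a compact connected manifold is
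topologically mixing: if $U$ and $V$ are nonempty open sets, then
$T^nU\cap V\neq\emptyset$ for all large $n$ \cite[\S18.3]{KH}.
\end{enumerate}

By \eqref{eq:Pi}, the projector $\Pi$ preserves positivity and total mass.
So $\E=\Pi(\Co^\infty)$ is spanned by the compact convex set $\Delta$ of
probability measures in $\E$. On $\E$, the operator $\Lp$ is invertible and
equals the push-forward $T_*$. Hence it maps $\Delta$ onto itself and
permutes its extreme points.

\begin{lem}\label{lem:lattice}
Distinct extreme points of $\Delta$ are mutually singular.
\end{lem}

\begin{proof}
We first show that $h^+\in\E$ for every real $h\in\E$. As $\E$ is finite
dimensional, $T_*^{n_k}h\to h$ in total variation. As $T$ is a bijection,
$T_*^{n_k}h^+=(T_*^{n_k}h)^+\to h^+$. For smooth $f$ we have $fh\in\B$, so
$T_*^{n_k}(fh-h^+)\to\Pi(fh)-h^+$ as distributions. Thus
\[
\|\Pi(fh)-h^+\|_{\rm TV}\leq\|fh-h^+\|_{\rm TV}.
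\]
The right side can be made arbitrarily small, since smooth functions are
dense in $L^1(|h|)$. Therefore $h^+\in\E$.

Now let $g$ and $g'$ be extreme points. The measure
$g\wedge g'=g-(g-g')^+$ belongs to $\E$, is nonnegative, and is dominated
by both. By extremality it is a multiple of both. So it vanishes unless
$g=g'$.
\end{proof}

\begin{lem}\label{lem:dom}
For each $g\in\Delta$ there is a smooth function $u\geq0$, not identically
zero, such that $\Pi u\leq g$.
\end{lem}

\begin{proof}
For a plaque $\gamma$, put $\mu_\gamma=\ell_{\gamma,\theta_\gamma}$. These
functionals are uniformly bounded on $\B$. By \eqref{eq:lip}, within each
type they are Lipschitz in $\gamma\in\Co^r$. Let $\chi$ be admissible, and
let $\vf\in\Co_0^r(B(\xi,\delta))$ and $h\in\B$ be nonnegative. Set
\[
\Sigma_n^m(h)=\sum_{\gamma\in\Pl_n^m}J_\gamma\,\vf(a(\xi_m))\,\mu_\gamma(h).
\]
At $t=0$, formula \eqref{eq:change} extends to $\B$ by density. Its test
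functions are $\theta_\gamma|\det M|\,\vf\circ a$, where $|\det M|$ is
comparable to $J_\gamma$ and $\vf\circ a$ oscillates by at most
$C_\vf\nu^n$. Since $Z_n$ is bounded, Lemma \ref{lem:desc}(c) gives, as
$n\to\infty$,
\begin{equation}\label{eq:compare}
C^{-1}\Sigma_n^m(h)-o(1)\leq\ell_{\chi,\vf}\bigl(\Lp^n(\theta_mh)\bigr)
\leq C\,\Sigma_n^m(h)+o(1).
\end{equation}

Choose $\chi$ and $\vf$ with $\ell_{\chi,\vf}(g)>0$, which is possible by
\eqref{eq:fubini}. Sum \eqref{eq:compare} over $m$, with $h=g$ and $n=n_k$.
Since $\Lp^{n_k}g\to g$ and $Z_n$ is bounded, there are $c>0$ and plaques
$\gamma^k$, of generations tending to infinity, with
$\mu_{\gamma^k}(g)\geq2c$. We may assume that they have the same type $m$
and converge in $\Co^r$ to a graph $\gamma^\infty$. This graph contains a
point $z$ with $\theta_m(z)>0$, since otherwise $\theta_{\gamma^k}\to0$ in
$\Co^q$ and $\mu_{\gamma^k}(g)\to0$.

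We claim that $z$ has a neighborhood $U$ such that $\mu_\gamma(g)\geq c$
for every plaque of type $m$ and of large enough generation that meets $U$.
If not, there are plaques $\tilde\gamma^k$ of type $m$, of generations
tending to infinity, with $\mu_{\tilde\gamma^k}(g)<c$, that converge in
$\Co^r$ to a graph $\tilde\gamma^\infty$ through $z$. By (H1), each $T^l$
with $l\geq0$ is $C\nu^l$-Lipschitz on either limit graph. By (F1), near
any common point the two graphs lie in the same $d_s$-dimensional disc, and
so coincide. By connectedness, $\tilde\gamma^\infty=\gamma^\infty$. Then
$\mu_{\gamma^k}(g)-\mu_{\tilde\gamma^k}(g)\to0$, a contradiction.

Take a smooth $v\geq0$ supported in $U$, with $v(z)>0$, and so small that
$\mu_\gamma(v)\leq c$ for all plaques. By the claim,
$\mu_\gamma(v)\leq\mu_\gamma(g)$ for all plaques of type $m$ and of large
generation. For every $\chi$ and every $\vf\geq0$, two applications of
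\eqref{eq:compare} now give
\[
\ell_{\chi,\vf}\bigl(\Lp^n(\theta_mv)\bigr)
\leq C\,\ell_{\chi,\vf}\bigl(\Lp^n(\theta_mg)\bigr)+o(1)
\leq C\,\ell_{\chi,\vf}(\Lp^ng)+o(1).
\]
Let $n=n_k\to\infty$. Lemma \ref{lem:desc}(c) yields
$\Pi(\theta_mv)\leq Cg$, and we take $u=\theta_mv/C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $g$ and $g'$ be extreme points of $\Delta$, and let $u$ and $u'$ be
given by Lemma \ref{lem:dom}. By (F2), the nonnegative function
$u'\cdot\Lp^nu\in\Co^r$ is nonzero for all large $n$. Its image under $\Pi$
is then a nonzero positive measure. This measure is dominated by a multiple
of $\Pi u'\leq g'$, and by a multiple of $\Pi\Lp^nu\leq\Lp^ng$. By Lemma
\ref{lem:lattice}, $\Lp^ng=g'$ for all large $n$. The same argument applied
to the pair $(g,g)$ gives $\Lp^ng=g$ for all large $n$, so $g=g'$. Thus
$\Delta$ is a point and $\dim\E=1$.
\end{proof}

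\appendix

\section{Choice of the parameters}\label{app:K}

Take the adapted metric so that $E^s$ and $E^u$ are nearly orthogonal. For
small $\kappa$, (H1) holds for small charts that are isometric at the
origin and send the horizontal space to $E^s$ there. Moreover $\nu_1<1$,
and for a single step $\|Da\|\leq\nu_1$ and $\|M\|\leq1$. Choosing $A$
large and then $\delta$ small gives (H2).

For (H3), differentiate $k\geq2$ times the identity $G(x,\gamma(x))=0$ for
a single step:
\[
D^k\gamma=M\cdot(D^k\chi\circ a)\cdot(Da)^{\otimes k}+Q_k .
\]
The remainder $Q_k$ involves only $M$, derivatives of $\tau$, and
derivatives of $\chi$ and $\gamma$ of order less than $k$. Suppose that the
latter are bounded by $K_1=1,K_2,\dots,K_{k-1}$. Then
\[
|D^k\gamma|_{\Co^0}\leq\nu_1|D^k\chi|_{\Co^0}+C_{K_1,\dots,K_{k-1}},
\]
so the bound $|D^k\chi|_{\Co^0}<K_k$ passes from $\chi$ to $\gamma$ if
$K_k$ is large enough. This determines the $K_k$ successively. If $r$ is
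not an integer, the same formula gives in the same way an invariant bound
$K_{r+1}$ for the H\"older constant of the last derivative. Let $K_0$
exceed the diameters of the cubes. Then (H3) holds for the norm
$|\chi|_{\Co^{r+1}}=K\max_k|D^k\chi|/K_k$, where the maximum includes the
H\"older constant. For large $K$ this norm is submultiplicative, as is
required in \cite{GL1}.

\begin{thebibliography}{BKL}

\bibitem[Ba]{Ba} V.~Baladi, \emph{The quest for the ultimate anisotropic
Banach space}, J. Stat. Phys. \textbf{166} (2017), 525--557.

\bibitem[BT]{BT} V.~Baladi and M.~Tsujii, \emph{Anisotropic H\"older and
Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier
\textbf{57} (2007), 127--154.

\bibitem[BKL]{BKL} M.~Blank, G.~Keller and C.~Liverani,
\emph{Ruelle--Perron--Frobenius spectrum for Anosov maps}, Nonlinearity
\textbf{15} (2002), 1905--1973.

\bibitem[DL]{DL} M.~F.~Demers and C.~Liverani, \emph{Stability of
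statistical properties in two-dimensional piecewise hyperbolic maps},
Trans. Amer. Math. Soc. \textbf{360} (2008), 4777--4814.

\bibitem[FRS]{FRS} F.~Faure, N.~Roy and J.~Sj\"ostrand,
\emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle
resonances}, Open Math. J. \textbf{1} (2008), 35--81.

\bibitem[GL1]{GL1} S.~Gou\"ezel and C.~Liverani, \emph{Banach spaces
adapted to Anosov systems}, Ergodic Theory Dynam. Systems \textbf{26}
(2006), 189--217.

\bibitem[GL2]{GL2} S.~Gou\"ezel and C.~Liverani, \emph{Compact locally
maximal hyperbolic sets for smooth maps: fine statistical properties},
J. Differential Geom. \textbf{79} (2008), 433--477.

\bibitem[He]{He} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son
application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118}
(1993), 627--634.

\bibitem[Ka]{Ka} T.~Kato, \emph{Perturbation theory for linear operators},
2nd ed., Springer, 1976.

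\bibitem[KH]{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the
modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Li]{Li} C.~Liverani, \emph{Decay of correlations}, Ann. of Math.
(2) \textbf{142} (1995), 239--301.

\bibitem[Ru]{Ru} H.~H.~Rugh, \emph{The correlation spectrum for hyperbolic
analytic maps}, Nonlinearity \textbf{5} (1992), 1237--1263.

\bibitem[Sc]{Sc} H.~H.~Schaefer, \emph{Banach lattices and positive
operators}, Springer, 1974.

\bibitem[Sh]{Sh} L.~P.~Shilnikov, \emph{On a Poincar\'e--Birkhoff problem},
Math. USSR-Sb. \textbf{3} (1967), 353--371.

\end{thebibliography}

\end{document}
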